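\documentclass[letterpaper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{\bf A short proof of the Hessian estimates for the Lagrangian mean curvature equation with Lipschitz phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhou's interior Hessian estimates for the Lagrangian mean curvature equation with Lipschitz phase, for convex solutions and on supercritical phases. Both estimates follow from one computation for $\log\det(D^2u+zI)$ and the classical weak Harnack inequality in Euclidean space. The bound obtained is exponential in the oscillation of the solution, which is the optimal order.
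\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $D^2u$. We consider the Lagrangian mean curvature equation
\begin{equation}\label{eq}
\arctan\lambda_1+\cdots+\arctan\lambda_n=\phi(x).
\end{equation}
The gradient graph of a solution has mean curvature vector $J\nabla_g\phi$, and for constant $\phi$ it is special Lagrangian (Harvey--Lawson \cite{HL}). The phase is called critical if $|\phi|=(n-2)\frac\pi2$, and supercritical if $|\phi|$ is larger (Yuan \cite{Y06}).

Zhou \cite{Z} proved that a Lipschitz bound on $\phi$ suffices for an interior Hessian estimate when the solution is convex or the phase is supercritical. A H\"older bound does not suffice (Bhattacharya \cite{B}). We reprove the two theorems of \cite{Z}, with explicit dependence on the oscillation.

\begin{theorem}[Convex solutions]\label{T1}
Let $u$ be a smooth convex solution of \eqref{eq} in $B_4$. Then
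$$|D^2u(0)|\le\exp\big[C(1+\osc_{B_4}u)\big],\qquad C=C\big(n,\|D\phi\|_{L^\infty(B_4)}\big).$$
\end{theorem}

\begin{theorem}[Supercritical phases]\label{T2}
Let $u$ be a smooth solution of \eqref{eq} in $B_4$, with $\phi\ge(n-2)\frac\pi2+\theta$ for a constant $\theta>0$. Then
$$|D^2u(0)|\le\exp\big[C(1+\osc_{B_4}u)\big],\qquad C=C\big(n,\theta,\|D\phi\|_{L^\infty(B_4)}\big).$$
\end{theorem}

Exponential growth cannot be avoided, even for convex solutions with constant phase (Mooney--Shankar \cite[Theorem 1.3]{MS}). As in \cite{Z}, approximation then gives regularity.

\begin{theorem}[Interior regularity]\label{T3}
Let $u\in C^0(B_1)$ be a viscosity solution of \eqref{eq}, where $\phi\in C^{0,1}(B_1)$ and $(n-2)\frac\pi2<\phi<n\frac\pi2$. Then $u\in C^{2,\alpha}_{\rm loc}(B_1)$ for all $\alpha\in(0,1)$. If $\phi\ge(n-2)\frac\pi2+\theta$ with $\theta>0$, then
$$\|u-u(0)\|_{C^{2,\alpha}(B_{1/2})}\le C\big(n,\alpha,\theta,\osc_{B_{3/4}}u,\|\phi\|_{C^{0,1}(\overline B_{3/4})}\big).$$
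\end{theorem}

For constant phases, Hessian estimates are due to Heinz \cite{H} in the plane, Chen--Warren--Yuan \cite{CWY} for convex solutions, and Warren--Yuan \cite{WY} and Wang--Yuan \cite{WdY} on critical and supercritical phases. Shankar \cite{S} found another proof by doubling. Bhattacharya \cite{B} and Lu \cite{L} treated $C^{1,1}$ phases. For Lipschitz phases, Zhou \cite{Z} derives a Jacobi inequality for $\log(A+\Delta u)$ by a case analysis of the eigenvalues. He combines it with a mean value inequality on the graph, the Michael--Simon Sobolev inequality, and the Wang--Yuan iteration over the $\sigma_k$. Ding \cite{D24} reached Lipschitz critical phases by means of an Allard-type theorem, and Chen--Zhou--Zhu \cite{CZZ} supplied the matching gradient estimate. Our argument needs semiconvexity and does not cover the critical phase.

Here is the idea. For a suitable constant $K$, the induced metric is uniformly equivalent to the Euclidean one in the coordinates $y=Du+Kx$. We show that
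$$w=|\det(D^2u+zI)|^{-1/(2n)}$$
is a supersolution of a divergence form equation whose coefficients involve only one derivative of $\phi$. We take $z=\sqrt{-1}$ for convex solutions and $z=K$ on supercritical phases. In the second case the computation produces the eigenvalues of a slightly rotated graph, which is still supercritical, so no case analysis is needed. Finally, $w$ dominates the Jacobian of $y\mapsto x$, so its integral in $y$ is bounded below. The weak Harnack inequality turns this into a lower bound for $w(0)$. We need no Sobolev or mean value inequality on the graph, no $\sigma_k$ iteration, and no compactness argument.

Several of these ingredients are known. The coordinates $y$ are those of the Lewy--Yuan rotation \cite{Y02,Y06}. For $z=\sqrt{-1}$ and constant phase, our differential inequality is the Jacobi inequality for the volume element in \cite{CWY}. Writing the second derivatives of $\phi$ as a divergence is Zhou's idea \cite{Z}; Ding \cite{D24} used it for partial volume elements, together with De Giorgi--Nash--Moser iteration. Harnack inequalities on the rotated graph were used for constant phases by Ding \cite{D23} and by Mooney--Shankar \cite{MS}, and our chain of balls follows the same idea. A supersolution in Legendre--Lewy coordinates appears for the $\sigma_2$ equation in Shankar--Yuan \cite{SY}. Deducing a slope bound from a Harnack inequality goes back to Bombieri--Giusti \cite{BG}. What we add is the shifted determinant, whose Jacobi inequality takes a few lines, and the observation that these tools then handle a Lipschitz phase directly.

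\begin{notation}
We write $B_r=B_r(0)$, $u_i=\partial_iu$, $u_{ij}=\partial_{ij}u$, and so on. Repeated indices are summed, except at a point where $D^2u$ has been diagonalized; there all sums are displayed. In Section 2, $C\ge1$ may change from line to line. It depends only on $n$ and $\|D\phi\|_{L^\infty(B_4)}$, and for Theorem \ref{T2} also on $\theta$.
\end{notation}

\section{Hessian estimates with Lipschitz phase}

We begin with formulas common to both theorems. The gradient graph has metric $g=I+(D^2u)^2$, with inverse $(g^{ij})$ and volume element $V=\sqrt{\det g}$. Set $\dv_gX=V^{-1}\partial_l(VX^l)$ and $\Delta_g=\dv_g\nabla_g$. Let $z$ be either $\sqrt{-1}$ or a real constant with $D^2u+zI>0$, and put
$$M=(D^2u+zI)^{-1},\qquad \beta=\log\det(D^2u+zI)=\sum_i\log(\lambda_i+z),\qquad b=\re\beta .$$
Then $\beta_k=M^{ij}u_{ijk}$ and $\partial_lM^{kl}=-M^{kp}u_{pql}M^{ql}=-M^{kl}\beta_l$. Hence, for every smooth real function $f$,
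\begin{equation}\label{div}
\dv_g(MDf)=M^{kl}f_{kl}+M^{kl}f_k\,\partial_l(\log V-\beta).
\end{equation}
For $z=\sqrt{-1}$ we have $M=(D^2u-\sqrt{-1}\,I)g^{-1}$ and $\beta=\log V+\sqrt{-1}\,(n\frac\pi2-\phi)$. The imaginary part of \eqref{div} is then the familiar formula
\begin{equation}\label{lap}
\Delta_gf=g^{kl}f_{kl}-g^{kp}u_{pl}\phi_lf_k .
\end{equation}

Fix a point and rotate the $x$-axes so that $D^2u$ is diagonal there. At this point set
$$h_{ijk}=\sqrt{g^{ii}g^{jj}g^{kk}}\,u_{ijk},\qquad \mu_i=\frac{1+\lambda_i^2}{z+\lambda_i},\qquad E=\Big(\sum_{i,k}|\mu_i|^2h_{iik}^2\Big)^{1/2}.$$
Differentiating \eqref{eq} gives $g^{jk}u_{ijk}=\phi_i$ everywhere. At our point $\partial_ig_{jk}=(\lambda_j+\lambda_k)u_{ijk}$, so this identity and its $x_i$-derivative read
\begin{equation}\label{diff}
\sum_jh_{ijj}=\sqrt{g^{ii}}\,\phi_i,\qquad
\sum_kg^{kk}u_{iikk}=\phi_{ii}+2(1+\lambda_i^2)\sum_{j,k}\lambda_jh_{ijk}^2 .
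\end{equation}
Also
$$\beta_{kk}=\sum_i\frac{u_{iikk}}{z+\lambda_i}-\sum_{i,j}\frac{u_{ijk}^2}{(z+\lambda_i)(z+\lambda_j)} .$$
Multiply by $g^{kk}$, sum over $k$, insert \eqref{diff} and take real parts. The result is
\begin{equation}\label{main}
\sum_kg^{kk}b_{kk}=\re\sum_kM^{kk}\phi_{kk}+Q,\qquad Q=\re\sum_{i,j,k}\mu_i(2\lambda_j-\mu_j)h_{ijk}^2 .
\end{equation}

The only outside result used in this section is the weak Harnack inequality of Moser and Trudinger \cite[Theorem 8.18]{GT}. \emph{Let $0\le w\in W^{1,2}(B_1)$ satisfy
$$\partial_i(a^{ij}w_j+p^iw)+q^iw_i+cw\le0\quad\text{in }B_1\subset\mathbb R^n,$$
where $\Lambda^{-1}I\le(a^{ij})\le\Lambda I$ and $|p|,|q|,|c|\le\Lambda$. Then}
\begin{equation}\label{WH}
\int_{B_{1/2}}w\le C(n,\Lambda)\inf_{B_{1/4}}w .
\end{equation}

\subsection{Convex solutions: proof of Theorem \ref{T1}}

\begin{proof}
Take $z=\sqrt{-1}$ and $K=1$. Since $\lambda_i\ge0$,
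\begin{equation}\label{P1}
1\le|z+\lambda_i|\le K+\lambda_i\le C\sqrt{1+\lambda_i^2}\le C^2|z+\lambda_i| .
\end{equation}
Moreover $\mu_i=\lambda_i-\sqrt{-1}$, so $Q=\sum_{i,j,k}(1+\lambda_i\lambda_j)h_{ijk}^2$. The terms with $i=j$ add up to $E^2$ and the others are nonnegative. In particular
\begin{equation}\label{P2}
Q\ge E^2-C .
\end{equation}
The three steps below use only \eqref{P1}, \eqref{P2} and $1\le K\le C$, so they will also serve for Theorem \ref{T2}.

\medskip\noindent\textbf{Step 1.} \emph{A Jacobi inequality.}
Define the vector field $X=\re(MD\phi)$. By \eqref{P1}, at a diagonal point,
$$|X|_g^2\le|MD\phi|_g^2=\sum_k\frac{1+\lambda_k^2}{|z+\lambda_k|^2}\,\phi_k^2\le C .$$
Combining \eqref{main} with \eqref{div} for $f=\phi$ and \eqref{lap} for $f=b$, we obtain
\begin{equation}\label{id}
\Delta_gb=\dv_gX+Q-\re\sum_kM^{kk}\phi_k\,\partial_k(\log V-\beta)-\sum_kg^{kk}\lambda_k\phi_kb_k .
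\end{equation}
The gradients that occur here are
$$\sqrt{g^{kk}}\,\beta_k=\sum_i\mu_ih_{iik},\qquad \sqrt{g^{kk}}\,\partial_k\log V=\sum_i\lambda_ih_{iik},$$
and $|\lambda_i|\le C|\mu_i|$ by \eqref{P1}. Thus $|\nabla_gb|^2\le|\nabla_g\beta|^2\le nE^2$ and $|\nabla_g\log V|\le CE$. The last two terms of \eqref{id} are therefore bounded in absolute value by
$$|MD\phi|_g\,|\nabla_g(\log V-\beta)|+|D\phi|\,|\nabla_gb|\le CE\le\tfrac12E^2+C .$$
With \eqref{P2} and $\epsilon=\frac1{2n}$ we conclude that
\begin{equation}\label{jac}
\Delta_gb\ge\epsilon|\nabla_gb|^2+\dv_gX-C\quad\text{in }B_4 .
\end{equation}
Let $w=e^{-\epsilon b}$. Since $\Delta_gw=-\epsilon w(\Delta_gb-\epsilon|\nabla_gb|^2)$, inequality \eqref{jac} gives
\begin{equation}\label{super}
\dv_g(\nabla_gw+\epsilon wX)-\epsilon\langle X,\nabla_gw\rangle_g-Cw\le0 .
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{The weak Harnack inequality.}
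Let $U$ be $u+\frac K2|x|^2$ minus its first order Taylor polynomial at $0$, and let $y=DU(x)$. By \eqref{P1}, $D^2U\ge I$. So $x\mapsto y$ is a diffeomorphism onto its image, $y(0)=0$, and $|y(x)-y(x')|\ge|x-x'|$. In particular, for $x\in B_1$ the open set $y(B_1(x))$ contains $B_1(y(x))$, because its boundary does not meet that ball.

In the coordinates $y$, the metric is a matrix $\bar g$ with eigenvalues $(1+\lambda_i^2)/(K+\lambda_i)^2$. These lie in $[C^{-1},C]$ by \eqref{P1}, so the $y$-components of $X$ are also bounded. Write \eqref{super} in these coordinates and multiply by $\sqrt{\det\bar g}$. We get an inequality of the form required for \eqref{WH}, with $\Lambda\le C$. Therefore
\begin{equation}\label{har}
\int_{B_{1/2}(\eta)}w\,dy\le C\inf_{B_{1/4}(\eta)}w\qquad\text{for all }\eta\in y(B_1).
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{A chain of balls.}
Let $L=1+\sup_{B_1}|DU|$. Since $u+\frac K2|x|^2$ is convex, $L\le C(1+\osc_{B_4}u)$. Put $S=\{U<\frac12\}$ and $\Omega=y(S)$. As $U\ge\frac12|x|^2$, we have $B_{1/(2L)}\subset S\subset B_1$ and $\Omega\subset B_L$.

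The set $\Omega$ is star-shaped about $0$. Indeed, let $\eta=y(x_0)$ with $x_0\in S$, let $0\le t<1$, and let $x_t$ minimize $U-t\eta\cdot x$ over $\overline B_1$. By minimality and convexity,
$$U(x_t)-U(x_0)\le t\eta\cdot(x_t-x_0)\le t\big(U(x_t)-U(x_0)\big).$$
Hence $U(x_t)\le U(x_0)$. So $x_t\in S$ is an interior minimum, and $y(x_t)=t\eta$.

Set $m(\eta)=\int_{B_{1/4}(\eta)}w\,dy$. By \eqref{har}, $m(0)\le Cw(0)$, and $m(\eta')\le Cm(\eta)$ whenever $\eta,\eta'\in\Omega$ and $|\eta-\eta'|\le\frac14$. Each $\eta\in\Omega$ is reached from $0$ along a segment in at most $5L$ such steps, so $m(\eta)\le e^{CL}w(0)$. Covering $\Omega$ by at most $CL^n$ balls $B_{1/4}(\eta)$ with $\eta\in\Omega$, we find
$$\int_\Omega w\,dy\le e^{CL}w(0).$$
On the other hand, $1\le e^b\le\det D^2U$ by \eqref{P1}, so $w\det D^2U\ge e^{(1-\epsilon)b}\ge1$ and
$$\int_\Omega w\,dy=\int_Sw\det D^2U\,dx\ge|S|\ge C^{-1}L^{-n}.$$
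Thus $w(0)\ge e^{-CL}$, that is, $b(0)\le CL$. Since $|D^2u|\le CV\le Ce^b$, the proof is complete.
\end{proof}

\subsection{Supercritical phases: proof of Theorem \ref{T2}}

We use an elementary form of the concavity of the equation on supercritical phases, a property found by Yuan \cite{Y06}; see also Collins--Picard--Wu \cite{CPW}.

\begin{lemma}\label{cot}
Let $\alpha_1,\dots,\alpha_n>0$ have sum $\sigma<\pi$. Then every real symmetric matrix $t$ satisfies
$$\sum_{j,k}(\cot\alpha_j)\,t_{jk}^2\ge(\cot\sigma)(\tr t)^2 .$$
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'>0$ with $\alpha+\alpha'<\pi$, and put $a=\cot\alpha$, $a'=\cot\alpha'$. Then $a+a'>0$, so the off-diagonal terms have a nonnegative sum. Since $\cot(\alpha+\alpha')=\frac{aa'-1}{a+a'}$, for real $r,s$ we have
$$ar^2+a's^2-\cot(\alpha+\alpha')(r+s)^2=\frac{(ar-a's)^2+(r+s)^2}{a+a'}\ge0 .$$
Apply this $n-1$ times to the diagonal terms.
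\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\lambda_j=\cot\alpha_j$ with $0<\alpha_j<\pi$. Then $\sum_j\alpha_j=n\frac\pi2-\phi\le\pi-\theta$. In particular $\theta<\pi$ and $\lambda_j\ge-\cot\theta$. Take
$$\gamma=\frac\theta{2n},\qquad z=K=\cot\gamma\ge1 .$$
It suffices to verify \eqref{P1} and \eqref{P2}. We have
$$K+\lambda_j\ge\cot\frac\theta2-\cot\theta=\frac1{\sin\theta}\ge1 .$$
Hence $\sqrt{1+\lambda_j^2}\le(K+2)(K+\lambda_j)$, and \eqref{P1} follows.

Next, $\mu_j>0$ and
$$\lambda_j-\mu_j=\frac{K\lambda_j-1}{K+\lambda_j}=\cot(\alpha_j+\gamma).$$
Therefore
$$Q=\sum_{i,j,k}\mu_i\mu_jh_{ijk}^2+2\sum_i\mu_i\sum_{j,k}\cot(\alpha_j+\gamma)\,h_{ijk}^2 .$$
The first sum is at least $E^2$. The angles $\alpha_j+\gamma$ add up to at most $\pi-\frac\theta2$. For each $i$ we apply Lemma \ref{cot} to $t_{jk}=h_{ijk}$, whose trace is $\sqrt{g^{ii}}\,\phi_i$ by \eqref{diff}. This gives
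$$Q\ge E^2-2\cot\frac\theta2\,\sum_i\frac{\phi_i^2}{K+\lambda_i}\ge E^2-2\cot\frac\theta2\,|D\phi|^2,$$
which is \eqref{P2}. Steps 1--3 above now prove the theorem.
\end{proof}

\section{Interior $C^{2,\alpha}$ regularity on supercritical phases}

This section is a standard approximation argument, along the lines of \cite[Section 3]{Z} and \cite[Section 4]{CZZ}. Write $F(A)=\sum_i\arctan\lambda_i(A)$. We use the existence theorem of Collins--Picard--Wu \cite{CPW}: on a smooth bounded domain, the Dirichlet problem for \eqref{eq} with smooth data and phase in a compact subset of $((n-2)\frac\pi2,n\frac\pi2)$ has a solution smooth up to the boundary, provided there is a smooth subsolution with the same boundary values.

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $r<1$, and $\theta>0$ with $\phi\ge(n-2)\frac\pi2+\theta$ on $\overline B_r$. Choose $\phi_k,\psi_k\in C^\infty(\overline B_r)$ converging uniformly to $\phi$ and $u$, respectively. We may arrange that $\phi_k$ takes values in $\phi(\overline B_r)$ and has Lipschitz constant at most that of $\phi$ on $\overline B_r$. For large $N=N(k)$, the function $\psi_k+N(|x|^2-r^2)$ is a subsolution. So there is $u_k\in C^\infty(\overline B_r)$ with $F(D^2u_k)=\phi_k$ in $B_r$ and $u_k=\psi_k$ on $\partial B_r$.

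The least eigenvalue of $D^2u_k$ stays in the compact interval $[-\cot\theta,\tan(\frac1n\max_{\overline B_r}\phi)]$. Hence, for fixed $\delta>0$ and all large $k$,
$$F(D^2u_k-2\delta I)<\phi<F(D^2u_k+2\delta I).$$
By the definition of a viscosity solution, $u-u_k-\delta|x|^2$ has no interior minimum and $u-u_k+\delta|x|^2$ has no interior maximum. Thus $|u-u_k|\le\delta r^2+\max_{\partial B_r}|u-\psi_k|$, and $u_k\to u$ uniformly. Theorem \ref{T2}, rescaled, now gives $|D^2u_k|\le R$ on any fixed smaller ball, with $R$ independent of $k$.

The set $\mathcal K=\{A:|A|\le R,\ F(A)\ge(n-2)\frac\pi2+\theta\}$ is convex \cite[Lemma 2.1]{Y06}. For diagonal $A\in\mathcal K$ and symmetric $T$, put $t_{ij}=T_{ij}\big((1+\lambda_i^2)(1+\lambda_j^2)\big)^{-1/2}$. Then $DF[T]=\tr t$, and Lemma \ref{cot} gives
$$D^2F[T,T]=-2\sum_{i,j}\lambda_it_{ij}^2\le2\cot\theta\,(DF[T])^2 .$$
So $-e^{-aF}$ is concave on $\mathcal K$ for $a=1+2|\cot\theta|$, as observed in \cite{CPW}. The infimum of its tangent affine functions over $\mathcal K$ extends it to a concave, uniformly elliptic operator.

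The interior estimates for such operators with H\"older right-hand side \cite[Theorems 6.6 and 8.1]{CC} bound $u_k$ locally in $C^{2,\alpha_0}$ for some $\alpha_0>0$. The equations $g^{ij}\partial_{ij}(\partial_lu_k)=\partial_l\phi_k$ then have uniformly H\"older coefficients and bounded right-hand sides. The interior $W^{2,p}$ estimates \cite[Theorem 9.11]{GT} and Sobolev embedding bound $u_k$ locally in $C^{2,\alpha}$ for every $\alpha<1$. Letting $k\to\infty$ proves the regularity, and the choice $r=\frac34$ gives the stated estimate.
\end{proof}

\end{document}
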